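\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\bX}{\mathbf X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}

\begin{document}

\title[Weighted limits for a high dimensional change point statistic]{A short proof of the weighted limit theorem for a high dimensional change point statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 62G20, Secondary 60F05, 62G10, 62H15}
\keywords{change point, U-statistics, high dimensional data, weighted supremum, Lindeberg's method}

\begin{abstract}
Boniece, Horv\'ath and Jacobs introduced a change point statistic built from the $L_p$ distances between $N$ vectors of dimension $d$, and identified its null limit as a weighted supremum of a Brownian bridge. We give a short proof for all admissible weights, with no relation between $N$ and $d$, under weaker moment conditions. It uses no embedding, strong approximation or functional central limit theorem. Their place is taken by one Lindeberg replacement whose smoothing scale grows with the distance from the ends of the sample. The Darling--Erd\H{o}s limit and the case of strongly dependent coordinates follow from the same estimate. The original statement needs one correction: the overall mean distance must be taken over distinct pairs. With the printed divisor $N^2$, we show that the theorem holds when $d=o(N^{1-\beta})$, where $\beta$ is the tuning parameter of the statistic, and can fail otherwise.
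\end{abstract}

\maketitle

\section{Introduction}

Distances between observations are a convenient basis for change point tests, since they can be computed in any dimension and respond to many kinds of change; see, for example, \citet{MJ}. To apply such a test to independent random vectors $\bX_1,\ldots,\bX_N$ in $\mathbb R^d$, one needs the behavior of its statistic under
$$
H_0:\;\;\bX_1,\bX_2,\ldots,\bX_N\ \mbox{have the same distribution.}
$$
\citet{BHJ}, henceforth BHJ, proposed a statistic that combines two U-statistic processes. Their main result (Theorem 3.1 of the arXiv version, to which all our references point) says that as $\min\{N,d\}\to\infty$ it converges in law to $\sup_t|B(t)|/w(t)$. Here $B$ is a Brownian bridge and $w$ is any weight function for which this supremum is finite.

Two features make the theorem delicate. The law of the data changes with $d$, so limit theorems for a single sequence do not apply. Also, $|B(t)|/w(t)$ need not vanish as $t\to0$, so the ends of the sample cannot be discarded. BHJ use the Skorokhod embedding on each half of the sample, estimate the embedding times and the increments of the Wiener process, assemble a bridge, and then analyze it near $0$ and $1$. They control the remainders by Menshov's inequality and a two-parameter version of it, and obtain the moments of the kernel from a series of Taylor expansions with exceptional events.

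We know of no other proof of this theorem. For a fixed kernel and a fixed distribution, weighted limits of U-statistic processes go back to \citet{CH88}; see \citet{CH97} and \citet{CSW} for the optimal class of weights. These results also rest on couplings. More recently, \citet{DVW} have treated unweighted U-statistic CUSUM processes. \citet{LCH} obtain a Gaussian coupling that allows triangular arrays, but its error bound is unweighted and too large for weights close to $(t(1-t))^{1/2}$.

Our proof constructs no coupling. We compare directly the probabilities that a CUSUM process and its Gaussian counterpart stay below a boundary. Moving the boundary at time $k$ by $L\min\{k,N-k\}^\lambda$, with $\lambda<1/2$, compensates for the change of distribution up to an error that is small for large $L$, \emph{whatever the boundary and the sample size} (Lemma \ref{l:lind}). All remainder terms fit into a displacement of the same size, and the displacement vanishes after division by $N^{1/2}w$. The behavior of $|B|/w$ at the endpoints therefore never has to be identified. Apart from elementary moment inequalities, the proof uses only Taylor's formula, Doob's inequality, the reflection principle and the Borel--Cantelli lemma.

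Several ingredients are borrowed. The decomposition of the kernel is that of \citet{Hoe}. Writing a two-sample sum in terms of three one-sample sums goes back to \citet{CH88}, and martingale bounds for the degenerate parts are standard \citep[e.g.,][]{CSW,LCH}. Measuring errors by a power of the distance to the endpoints is the idea behind weighted approximations \citep{CCHM,HR}, and BHJ do so too. The replacement method is due to \citet{Lin}. It was combined with exponential smoothing of a maximum by \citet{Cha} and \citet{Sun}; see also \citet{CCK}. What we add is a separate smoothing scale for each $k$, which makes the replacement errors summable uniformly in $N$.

Section \ref{s:frame} defines the statistic and describes the correction it needs, and Section \ref{s:res} states the results. The proofs are in Appendices \ref{a:prel}--\ref{a:aux}. The proof of the main theorem consists of Appendix \ref{a:prel}, the first proof in Appendix \ref{a:proofs}, and Lemma \ref{l:weak}.

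\section{Framework}\label{s:frame}

Throughout, $\bX_i=(X_{i,1},\ldots,X_{i,d})$, $1\le i\le N$, are independent and $H_0$ holds. Their common law may depend on $N$ and $d$. Limits are taken along an arbitrary sequence with $N\ge4$ and $\min\{N,d\}\to\infty$, and $C$ denotes constants that depend on neither $N$ nor $d$. Fix $1\le p<\infty$ and $0\le\beta<1$, and put
$$
h_{ij}=d^{-1/p}\|\bX_i-\bX_j\|_p .
$$
Let $U_1(k)$, $U_2(k)$, $U_3(k)$ and $U_4$ be the averages of $h_{ij}$ over the pairs with
$$
i<j\le k,\qquad k<i<j,\qquad i\le k<j,\qquad\mbox{and}\qquad i<j,
$$
respectively. For $t\in J_N=[2/N,1-2/N]$ we always write $k=\lfloor Nt\rfloor$. With $f_N(t)=(|1-2t|+N^{-1/2})^{-\beta}$, set
$$
V(t)=t(1-t)[U_1(k)-U_2(k)],\qquad Z(t)=2t(1-t)f_N(t)[U_3(k)-U_4].
$$
The test statistic is
$$
T_{N,d}=\sup_{t\in J_N}\frac{\max\{|V(t)|,|Z(t)|\}}{w(t)}.
$$
As in BHJ, the weight $w$ is bounded away from zero on compact subsets of $(0,1)$, nondecreasing near $0$, and nonincreasing near $1$. It need not be continuous.

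In place of $U_4$, BHJ print $N^{-2}\sum_{i,j}h_{ij}=(1-1/N)U_4$. We write $Z^*$ and $T^*_{N,d}$ for the resulting process and statistic. Their proof treats every term of this double sum as having mean $Eh_{12}$, but the $N$ diagonal terms are zero. The bias so created makes the printed theorem false for large $d$. We therefore prove the unrestricted theorem for $T_{N,d}$, and settle the case of $T^*_{N,d}$ in Section \ref{s:center}.

Finally, define
$$
\theta=Eh_{12},\qquad \zeta_i=E(h_{ij}\mid\bX_i)-\theta\quad(j\ne i),\qquad s^2=E\zeta_1^2 .
$$

\section{Theoretical results}\label{s:res}

Admissible weights are described by the integral
$$
I(w,c)=\int_0^1\frac1{t(1-t)}\exp\left(-\frac{cw^2(t)}{t(1-t)}\right)dt .
$$

\subsection{Weak dependence}
Let $g_j(x)=E|X_{1,j}-x|^p$, assumed finite.

\begin{assumption}\label{as:weak}
For some $\alpha>2$,
\begin{equation}\label{e:mom}
E\bigg|\sum_{j=1}^d\big[|X_{1,j}-X_{2,j}|^p-E|X_{1,j}-X_{2,j}|^p\big]\bigg|^\alpha\le Cd^{\alpha/2}.
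\end{equation}
The limits
$$
\fa=\lim\frac1d\sum_{j=1}^dEg_j(X_{1,j}),\qquad \tau^2=\lim\frac1d\operatorname{var}\bigg(\sum_{j=1}^dg_j(X_{1,j})\bigg)
$$
exist, and $\sigma=(2/p)\,\fa^{1/p-1}\tau$ is finite and positive (for $p=1$, $\sigma=2\tau$).
\end{assumption}

This is implied by Assumptions 3.1 and 3.2 of BHJ, which require $\alpha>\max\{p,10-4/p,14-8/p\}\ge6$ and two further moment bounds. The main theorem is the following.

\begin{theorem}\label{t:main}
If Assumption \ref{as:weak} holds and $I(w,c)<\infty$ for some $c>0$, then
$$
\sigma^{-1}(Nd)^{1/2}\,T_{N,d}\tod\sup_{0<t<1}\frac{|B(t)|}{w(t)},
$$
where $B$ is a Brownian bridge. The limit is finite almost surely.
\end{theorem}

The same argument covers the standardizing weight, which is Theorem 3.2 of BHJ. Let
$$
a_N=(2\log\log N)^{1/2},\qquad b_N=2\log\log N+\tfrac12\log\log\log N-\tfrac12\log\pi .
$$

\begin{theorem}\label{t:DE}
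If Assumption \ref{as:weak} holds, then $4ds^2\to\sigma^2$, and for $w(t)=(t(1-t))^{1/2}$ and every $x$,
\begin{equation}\label{e:DE}
P\left\{a_N\frac{N^{1/2}}{2s}T_{N,d}\le x+b_N\right\}\to\exp(-2e^{-x}).
\end{equation}
\end{theorem}

\subsection{Strong dependence}
Now let $X_{i,j}=Y_i(t_j)$, where $0=t_0<t_1<\cdots<t_d=1$ and the $Y_i$ are independent copies of a fixed continuous process on $[0,1]$. The conditions of BHJ are as follows.

\begin{assumption}\label{as:strong}
(i) $d\max_j(t_j-t_{j-1})\to1$;
(ii) $E\int_0^1|Y_1(t)|^rdt<\infty$ for some $r\ge\max\{4,p\}$;
(iii) $E\big|d^{-1}\sum_j|X_{1,j}|^p-\int_0^1|Y_1(t)|^pdt\big|^\nu\to0$ for some $\nu>2$;
(iv) $\gamma^2=\operatorname{var}E\big(\|Y_1-Y_2\|_{L_p[0,1]}\mid Y_1\big)>0$.
\end{assumption}

\begin{theorem}\label{t:strong}
Let Assumption \ref{as:strong} hold. Then $s\to\gamma$. If $I(w,c)<\infty$ for some $c>0$, then $(2\gamma)^{-1}N^{1/2}T_{N,d}\tod\sup_{0<t<1}|B(t)|/w(t)$. If $w(t)=(t(1-t))^{1/2}$, then \eqref{e:DE} holds.
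\end{theorem}

Theorems 3.3 and 3.4 of BHJ have $\gamma$ where we have $2\gamma$. Our constant agrees with their Lemma D.4, which also gives $s\to\gamma$.

\subsection{On the centering}\label{s:center}

\begin{proposition}\label{p:star}
Assume the conditions of Theorem \ref{t:main}.
\begin{enumerate}[(i)]
\item If $d=o(N^{1-\beta})$, its conclusion holds for $T^*_{N,d}$.
\item If $\fa>0$ and $d/N^{1-\beta}\to\infty$, then $(Nd)^{1/2}T^*_{N,d}\to\infty$ in probability.
\item If $\fa>0$ and $w\equiv1$, the condition in (i) is necessary.
\end{enumerate}
Under Assumption \ref{as:strong}, Theorem \ref{t:strong} holds for $T^*_{N,d}$ with no restriction on $d$.
\end{proposition}

For example, independent standard normal coordinates with $p=2$ and $d=N^2$ satisfy all the assumptions of Theorem 3.1 of BHJ and fall under (ii).

\section{Conclusion}

All the null limits above come from one comparison of boundary crossing probabilities, Lemma \ref{l:comp}. That lemma holds for any symmetric kernel whose centered moment of some order above two is comparable to the corresponding power of $s$. The dimension, the $L_p$ norm and the dependence between coordinates enter only when this condition is checked and $s$ is computed. For another distance, only that step would have to be repeated.

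\appendix

\section{Preliminary lemmas}\label{a:prel}

In this appendix we assume only that, for some constants $2<q\le3$ and $M\ge2$,
\begin{equation}\label{e:M}
s>0\qquad\mbox{and}\qquad E|h_{12}-\theta|^q\le Ms^q .
\end{equation}
The variables $\xi_i=\zeta_i/s$ are then independent, with mean $0$, variance $1$ and $E|\xi_i|^q\le M$. Fix $\lambda$ with
$$
\max\{1/q,\beta/2\}<\lambda<1/2 .
$$
The index $k$ ranges over $2\le k\le N-2$. For $x\in\mathbb R^N$ and $t\in J_N$ let
$$
n_k=\min\{k,N-k\},\qquad S_k(x)=\sum_{i=1}^kx_i-\frac kN\sum_{i=1}^Nx_i,\qquad \Gamma(t)=\frac N{2s}\max\{|V(t)|,|Z(t)|\}.
$$
Call a process $R$ on $J_N$ \emph{negligible} if $\sup_{t\in J_N}|R(t)|/n_k^\lambda=O_P(1)$. A sufficient condition is
\begin{equation}\label{e:crit}
|R(t)|\le R_k\quad\mbox{with}\quad \max_kER_k^q\le C,
\end{equation}
because then $E\max_k(R_k/n_k^\lambda)^q\le2C\sum_{n\ge1}n^{-q\lambda}<\infty$.

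\begin{lemma}\label{l:red}
The processes
$$
\frac N{2s}V(t)-S_k(\xi),\qquad \frac N{2s}Z(t)-f_N(t)\Big(1-\frac{2k}N\Big)S_k(\xi),\qquad \Gamma(t)-|S_k(\xi)|
$$
are negligible.
\end{lemma}

\begin{proof}
Write $(h_{ij}-\theta)/s=\xi_i+\xi_j+y_{ij}$, and let
$$
A_m=\sum_{1\le i<j\le m}y_{ij},\qquad A'_m=\sum_{N-m<i<j\le N}y_{ij}.
$$
We have $E(y_{ij}\mid\bX_i)=E(y_{ij}\mid\bX_j)=0$ and $Ey_{ij}^2\le C$. So the $y_{ij}$, $i<j$, are orthogonal, $(A_m)$ is a martingale, and Doob's inequality gives $E\max_{m\le n}A_m^2\le Cn^2$ for $n\le N$. Summing over the blocks $2^j\le m<2^{j+1}$ gives also
$$
E\max_{m\le N}\frac{A_m^2}{m^{2+2\lambda}}\le C\sum_{j\ge0}2^{-2\lambda j}<\infty .
$$
The sequence $(A'_m)$ has the same law as $(A_m)$. Hence there is a random $K=O_P(1)$ with
\begin{equation}\label{e:K}
|A_m|,\ |A'_m|\le K\min\{N,m^{1+\lambda}\},\qquad 1\le m\le N .
\end{equation}

Put $l=N-k$ and $v=Nt(1-t)$. Let $D_k=NS_k(\xi)/(kl)$, which is the mean of $\xi_1,\ldots,\xi_k$ minus the mean of $\xi_{k+1},\ldots,\xi_N$. Substituting the decomposition of $h_{ij}$ into the four averages yields the identities
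\begin{align}
\frac N{2s}V(t)&=vD_k+v\left[\frac{A_k}{k(k-1)}-\frac{A'_l}{l(l-1)}\right],\label{e:V}\\
\frac N{2s}Z(t)&=f_N(t)\Big(1-\frac{2k}N\Big)vD_k+f_N(t)\,v\left[\frac{A_N-A_k-A'_l}{kl}-\frac{2A_N}{N(N-1)}\right].\label{e:Z}
\end{align}
Since $|v-kl/N|\le1\le kl/N$, we have $v\le2kl/N\le2n_k$ and $|vD_k-S_k(\xi)|\le|D_k|$. As $E|D_k|^q\le2^qM$, the difference $vD_k-S_k(\xi)$ is negligible by \eqref{e:crit}.

By \eqref{e:K}, the last term of \eqref{e:V} is at most $8Kn_k^\lambda$ in absolute value, and that of \eqref{e:Z} is at most $7Kf_N(t)$. Moreover $f_N(t)\le Cn_k^\lambda$: outside $[1/4,3/4]$ we have $f_N\le2$, and inside we have $f_N\le N^{\beta/2}$ and $N\le Cn_k$. Finally, $|1-2k/N|\le|1-2t|+N^{-1/2}$, so
\begin{equation}\label{e:f}
f_N(t)\,|1-2k/N|\le|1-2k/N|^{1-\beta}\le1 .
\end{equation}
This proves the first two claims. The third follows from them and \eqref{e:f}.
\end{proof}

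The next lemma takes the place of the strong approximation.

\begin{lemma}\label{l:lind}
Let $\xi$ and $\eta$ be any two random vectors in $\mathbb R^N$, each having independent coordinates with mean $0$, variance $1$ and $q$th absolute moment at most $M$. For all $L>0$ and all real numbers $z_k$,
$$
P\big\{|S_k(\xi)|\le z_k\mbox{ for all }k\big\}\le P\big\{|S_k(\eta)|\le z_k+Ln_k^\lambda\mbox{ for all }k\big\}+CL^{-q},
$$
where $C$ depends only on $q$, $\lambda$ and $M$.
\end{lemma}

\begin{proof}
Fix $\mu$ with $1/q<\mu<\lambda$, and then $c_0$ with $\exp(c_0n^{\lambda-\mu})\ge4n^2$ for all $n\ge1$. Define
$$
F(x)=\sum_k\sum_\pm\frac1{n_k^2}\exp\left(c_0\,\frac{\pm S_k(x)-z_k}{Ln_k^\mu}\right).
$$
If $|S_k(x)|\le z_k$ for all $k$, then $F(x)\le4\sum_{n\ge2}n^{-2}<3$. If $|S_k(x)|>z_k+Ln_k^\lambda$ for some $k$, then $F(x)\ge4$. Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,3]$ and $0$ on $[4,\infty)$, and let $\Phi=\phi\circ F$. It suffices to prove $|E\Phi(\xi)-E\Phi(\eta)|\le CL^{-q}$.

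Let $m_i=\min\{i,N+1-i\}$. The coefficient of $x_i$ in $S_k(x)$ has absolute value at most $1$, and exactly $n_k/N$ when $n_k<m_i$. Its absolute value is thus at most $\min\{1,n_k/m_i\}\le(n_k/m_i)^\mu$. Differentiating term by term,
$$
|\partial_i^jF|\le\varepsilon_i^jF,\qquad\mbox{where }\varepsilon_i=\frac{c_0}{Lm_i^\mu}.
$$
The derivatives of $\phi$ vanish outside $[3,4]$, so the chain rule gives $|\partial_i^j\Phi|\le C\varepsilon_i^j$ on $\mathbb R^N$ for $j=1,2,3$. Hence, as a function of $x_i$, $\Phi$ differs from its second order Taylor polynomial at $x_i=0$ by at most
$$
C\min\{|\varepsilon_ix_i|^2,|\varepsilon_ix_i|^3\}\le C|\varepsilon_ix_i|^q .
$$
Take $\xi$ and $\eta$ independent, and replace $\xi_i$ by $\eta_i$ for $i=1,\ldots,N$ in turn. At step $i$, both variables are independent of the coefficients of the Taylor polynomial, and their first two moments agree. So only the remainders affect the expectation, and since $q\mu>1$,
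\[
|E\Phi(\xi)-E\Phi(\eta)|\le C\sum_{i=1}^N\varepsilon_i^q\le CL^{-q}\sum_{m\ge1}m^{-q\mu}\le CL^{-q}.\qedhere
\]
\end{proof}

Below, an inequality inside a probability is required for all $t\in J_N$, or for all $k$.

\begin{lemma}\label{l:comp}
For every $\varepsilon>0$ there is an $L$, not depending on $N$ or $d$, such that for every function $z:J_N\to[0,\infty)$,
$$
P\big\{N^{1/2}|B(t)|\le z(t)-Ln_k^\lambda\big\}-\varepsilon\le P\big\{\Gamma(t)\le z(t)\big\}\le P\big\{N^{1/2}|B(t)|\le z(t)+Ln_k^\lambda\big\}+\varepsilon .
$$
\end{lemma}

\begin{proof}
Represent $N^{1/2}B(t)$ as $W(Nt)-tW(N)$ for a Wiener process $W$, and let $\eta_i=W(i)-W(i-1)$. Then
$$
|N^{1/2}B(t)-S_k(\eta)|\le\sup_{0\le u\le1}|W(k+u)-W(k)|+|W(N)|/N,
$$
so the left side is negligible by \eqref{e:crit}. Let $z_k=\inf\{z(t):t\in J_N,\ \lfloor Nt\rfloor=k\}$. We apply in turn Lemma \ref{l:red}, Lemma \ref{l:lind} and the last bound. For $L$ large enough, independently of $z$, $N$ and $d$,
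\begin{align*}
P\{\Gamma(t)\le z(t)\}&\le P\{|S_k(\xi)|\le z_k+\tfrac13Ln_k^\lambda\}+\tfrac13\varepsilon\\
&\le P\{|S_k(\eta)|\le z_k+\tfrac23Ln_k^\lambda\}+\tfrac23\varepsilon\\
&\le P\{N^{1/2}|B(t)|\le z(t)+Ln_k^\lambda\}+\varepsilon .
\end{align*}
The same three steps in reverse order, starting from the boundary $z(t)-Ln_k^\lambda$, give the lower bound.
\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:strong}}\label{a:proofs}

By Lemmas \ref{l:weak} and \ref{l:strong}, condition \eqref{e:M} holds under either assumption once $\min\{N,d\}$ is large. We write $G_N=\sup_{t\in J_N}|B(t)|/w(t)$ and $G=\sup_{0<t<1}|B(t)|/w(t)$.

\medskip\noindent{\bf Proof of Theorem \ref{t:main}.}
For small $t$, the monotonicity of $w$ gives
\begin{equation}\label{e:w}
(\log2)\exp\left(-\frac{4cw^2(t)}t\right)\le\int_{t/2}^t\frac1{u(1-u)}\exp\left(-\frac{cw^2(u)}{u(1-u)}\right)du .
\end{equation}
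The right side tends to zero with $t$, so $t^{1/2}/w(t)\to0$ as $t\to0$. Likewise $(1-t)^{1/2}/w(t)\to0$ as $t\to1$. Now $N^{-1/2}n_k^\lambda$ is bounded both by $(2\min\{t,1-t\})^{1/2}$ and by $N^{\lambda-1/2}$. Using the first bound near $0$ and $1$ and the second elsewhere, we get
$$
\delta_N:=\sup_{t\in J_N}\frac{n_k^\lambda}{N^{1/2}w(t)}\to0 .
$$
For $x>0$, Lemma \ref{l:comp} with $z=xN^{1/2}w$ yields
$$
P\{G_N\le x-L\delta_N\}-\varepsilon\le P\left\{\frac{N^{1/2}}{2s}T_{N,d}\le x\right\}\le P\{G_N\le x+L\delta_N\}+\varepsilon .
$$
Since $G_N$ increases to $G$ and $\varepsilon$ is arbitrary,
\begin{equation}\label{e:gen}
\frac{N^{1/2}}{2s}T_{N,d}\tod G .
\end{equation}
This is the stated limit, because $2sd^{1/2}\to\sigma$ by Lemma \ref{l:weak}.

The finiteness of $G$ is classical \citep{CCHM}, and we recall the argument. By the reflection principle, $P\{\sup_{u\le2t}|W(u)|>4c^{1/2}w(t)\}\le2\exp(-4cw^2(t)/t)$, which is summable along $t=2^{-j}$ by \eqref{e:w}. By the Borel--Cantelli lemma, $|W|/w$ is almost surely bounded near $0$. So is $|B|/w$, where $B(t)=W(t)-tW(1)$. The endpoint $1$ is symmetric.\qed

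\medskip\noindent{\bf Proof of Theorem \ref{t:DE}.}
The first claim is part of Lemma \ref{l:weak}. For the second we use, as BHJ do, the classical Gaussian limit
\begin{equation}\label{e:gauss}
P\{a_NG_N\le x+b_N\}\to\exp(-2e^{-x})\qquad\mbox{for }w(t)=(t(1-t))^{1/2};
\end{equation}
see \citet{DE} and \citet[Section A.3]{CH97}. Put
$$
e_N(t)=\frac{n_k^\lambda}{N^{1/2}w(t)}\le2n_k^{\lambda-1/2},\qquad G_N^\pm=\sup_{t\in J_N}\left(\frac{|B(t)|}{w(t)}\pm Le_N(t)\right).
$$
By Lemma \ref{l:comp}, for every $u>0$,
$$
P\{G_N^+\le u\}-\varepsilon\le P\left\{\frac{N^{1/2}}{2s}T_{N,d}\le u\right\}\le P\{G_N^-\le u\}+\varepsilon .
$$
So it suffices to show that $a_N(G_N^\pm-G_N)\to0$ in probability for each $L$.

The set $J'=\{t\in J_N:n_k\le\log N\}$ is covered by $O(\log\log N)$ intervals $[y,2y]$ or $[1-2y,1-y]$ with $y\le1/4$. On each of them $\sup|B|/w$ has a bounded fourth moment, by Brownian scaling. Hence $\sup_{J'}|B|/w=O_P((\log\log N)^{1/4})=o_P(a_N)$. On the other hand $e_N\le2$, and $G_N/a_N\to1$ in probability by \eqref{e:gauss}. Thus, with probability tending to one, removing $J'$ from $J_N$ changes none of $G_N$, $G_N^+$ and $G_N^-$. Outside $J'$ we have $e_N\le2(\log N)^{\lambda-1/2}=o(1/a_N)$.\qed

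\medskip\noindent{\bf Proof of Theorem \ref{t:strong}.}
The proofs of \eqref{e:gen} and \eqref{e:DE} used the distribution of the data only through \eqref{e:M}. Lemma \ref{l:strong} gives \eqref{e:M} and $s\to\gamma$.\qed

\medskip\noindent{\bf Proof of Proposition \ref{p:star}.}
By definition, $Z^*(t)-Z(t)=2t(1-t)f_N(t)U_4/N$. Here $U_4\ge0$, $EU_4=\theta=O(1)$ and $f_N\le N^{\beta/2}$, and $t(1-t)/w(t)$ is bounded for all the weights considered. Therefore
$$
\frac{N^{1/2}}{2s}|T^*_{N,d}-T_{N,d}|=O_P\big(s^{-1}N^{(\beta-1)/2}\big).
$$
Under Assumption \ref{as:weak} this is $O_P((d/N^{1-\beta})^{1/2})$, which proves (i). Under Assumption \ref{as:strong} it is $o_P(1/a_N)$, which proves the last claim.

For (ii) and (iii), take $t=1/2$. Then $|1-2k/N|\le1/N$ and $ES_k^2(\xi)\le N$, so Lemma \ref{l:red} and \eqref{e:f} give $N^{1/2}Z(1/2)/s=o_P(1)$. By Lemma \ref{l:weak}, $E|U_4-\theta|\le E|h_{12}-\theta|\to0$ and $\theta\to\fa^{1/p}$. Hence
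$$
w(1/2)\,(Nd)^{1/2}T^*_{N,d}\ge(Nd)^{1/2}Z^*(1/2)=\frac{\fa^{1/p}+o_P(1)}2\left(\frac d{N^{1-\beta}}\right)^{1/2}+o_P(1),
$$
which proves (ii). If $d/N^{1-\beta}$ is bounded away from zero along a subsequence, then along it $P\{\sigma^{-1}(Nd)^{1/2}T^*_{N,d}\le x\}\to0$ for all small $x>0$. But $P\{\sup|B|\le x\}>0$ for every $x>0$. This proves (iii).\qed

\section{Auxiliary lemmas}\label{a:aux}

\begin{lemma}\label{l:weak}
Under Assumption \ref{as:weak}, $\theta\to\fa^{1/p}$ and $4ds^2\to\sigma^2$, and \eqref{e:M} holds eventually with $q=\min\{\alpha,3\}$.
\end{lemma}

\begin{proof}
Let $r=1/p$, $\fa_d=Eh_{12}^p$ and $\Delta=h_{12}^p-\fa_d$. Since $E(h_{12}^p\mid\bX_1)=d^{-1}\sum_jg_j(X_{1,j})$, the assumption gives
$$
\fa_d\to\fa,\qquad E|\Delta|^q\le Cd^{-q/2},\qquad d\,E\big[E(\Delta\mid\bX_1)^2\big]\to\tau^2 .
$$
For $u\ge0$ we have $|u^r-1|\le|u-1|$. Also $|u^r-1-r(u-1)|\le C|u-1|^{q/2}$, because the left side is $O(|u-1|^2)$ near $u=1$ and at most $2|u-1|$ everywhere, and $1\le q/2\le2$. If $p>1$, then $\fa>0$ because $\sigma$ is finite, and the choice $u=h_{12}^p/\fa_d$ gives eventually
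$$
|h_{12}-\fa_d^r|\le C|\Delta|,\qquad |h_{12}-\fa_d^r-r\fa_d^{r-1}\Delta|\le C|\Delta|^{q/2}.
$$
If $p=1$ both bounds are trivial. The first shows that $\theta\to\fa^r$ and $E|h_{12}-\theta|^q\le Cd^{-q/2}$. Conditioning on $\bX_1$ and centering do not increase second moments, so the second shows that
$$
E\big[\zeta_1-r\fa_d^{r-1}E(\Delta\mid\bX_1)\big]^2\le CE|\Delta|^q=o(1/d).
$$
Thus $ds^2\to r^2\fa^{2r-2}\tau^2=\sigma^2/4>0$, and \eqref{e:M} follows.
\end{proof}

\begin{lemma}\label{l:strong}
Under Assumption \ref{as:strong}, $\theta=O(1)$ and $s\to\gamma$, and \eqref{e:M} holds eventually with $q=\min\{\nu,3\}$.
\end{lemma}

\begin{proof}
By (i), $\sum_j|t_j-t_{j-1}-1/d|\le2\big(d\max_j(t_j-t_{j-1})-1\big)\to0$. Convergence of Riemann sums then gives $h_{12}\to\|Y_1-Y_2\|_{L_p[0,1]}$ almost surely. By (ii) and (iii), the $q$th moment of $d^{-1/p}\|\bX_1\|_p$ is eventually bounded, and by the triangle inequality so is that of $h_{12}$. As $q>2$, the convergence also holds in mean square. Since $\zeta_1=E(h_{12}\mid Y_1)-\theta$, we get $s^2\to\gamma^2>0$, and \eqref{e:M} follows.
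\end{proof}

\end{document}
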